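\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\braket}[2]{\langle\,#1\,|\,#2\,\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Mean king's problem with complete sets of biased bases \\
       and solutions without orthogonal Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean king's problem is studied for $d+1$ tomographically complete bases in dimension $d$, with Alice restricted to a projective measurement on two $d$-level systems. Hayashi, Horibe, and Hashimoto conjectured that a solution then requires mutually unbiased bases (MUB's), and hence a maximal set of orthogonal Latin squares. We prove this for $d\le3$, and for all $d$ when no two states of different bases are orthogonal. In general it is false. Explicit counterexamples are given for $d=4$ and $d=12$. We also prove that solutions exist in infinitely many dimensions $d=2q^3$ in which a maximal set of orthogonal Latin squares does not exist.
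\end{abstract}

\maketitle

\section{Introduction}
Noncommuting observables cannot all be predicted with certainty, but sometimes they can all be retrodicted. Vaidman, Aharonov, and Albert showed this for the three components of a spin 1/2 \cite{Vaidman87}, and their question is now called the mean king's problem.

The general game has four steps. Alice hands Bob one half of an entangled pair of $d$-level systems. Bob measures it in one of $d+1$ agreed bases and returns it. Alice measures the pair. Only then is the basis announced, and she must name Bob's outcome without error.

For a maximal set of mutually unbiased bases (MUB's) the game was solved in prime \cite{Englert01} and prime power \cite{Aravind03} dimensions. Hayashi, Horibe, and Hashimoto \cite{Hayashi05} proved that, for $d+1$ MUB's, a projective solution on $\BC^d\otimes\BC^d$ exists exactly when there are $d+1$ orthogonal Latin squares. Here, as in \cite{Hayashi05}, rows and columns count as two of the squares, so the condition is the existence of an affine plane of order $d$. A related approach by designs is given in \cite{Klappenecker05}.

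Later work allowed Alice a general measurement (POVM). Kimura, Tanaka, and Ozawa \cite{Kimura06} showed that MUB's then always admit a solution. Reimpell and Werner \cite{Reimpell07} treated any $d+1$ bases that are complete, meaning that their statistics determine an unknown state. They proved that a POVM solution exists if and only if the transition probabilities are the marginals of one joint distribution, and that a pure initial state must be maximally entangled.

These results leave the projective problem for biased bases undecided. It was conjectured in \cite{Hayashi05} that a complete set of $d+1$ bases has a projective solution only if it is a set of MUB's. This was known for $d=2$ \cite{Horibe05}. The conjecture would make Latin squares necessary for every complete set. The number $d+1$ is the smallest for which completeness is possible, and it is essential here: with more bases one can simply take tensor products of known solutions.

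In this paper we settle the conjecture. We first extend the theorem of \cite{Hayashi05} from MUB's to all complete sets in which no two states of different bases are orthogonal, and prove the conjecture for $d=3$. We then disprove it for $d=4$ and $d=12$. To our knowledge, the latter is the first solution of this kind in a dimension that is not a prime power. Our main result is a solution in $d=2q^3$ for every prime power $q\equiv1\pmod 6$ with $q>2\times10^4$. Infinitely many of these dimensions have no affine plane.

\section{King's problem with complete sets of bases}
Let $P_{A,a}$ be the projector onto state $a=0,\ldots,d-1$ of basis $A=0,\ldots,d$. Completeness means that these projectors span all operators on $\BC^d$. By counting dimensions, their only linear relations come from $\sum_aP_{A,a}=1$. In particular, a family of them that contains no entire basis is linearly independent.

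Alice prepares $\ket{\Phi}=d^{-1/2}\sum_k\ket{k}\otimes\ket{k}$, and Bob's measurement leaves the state $\ket{\Phi_{A,a}}=\sqrt d\,(1\otimes P_{A,a})\ket{\Phi}$. A projective measurement can be refined to an orthonormal basis, which we write as $\ket{I}=(1\otimes X_I)\ket{\Phi}$ with $I=0,\ldots,d^2-1$. Then
\begin{equation}
 \tr X_I^\dagger X_{I'}=d\,\delta_{II'},\quad
 \braket{\Phi_{A,a}}{I}=\frac{\tr P_{A,a}X_I}{\sqrt d}. \label{orth}
\end{equation}
Her guess $s(I,A)$ is always right if and only if $\tr P_{A,a}X_I=0$ for $a\ne s(I,A)$, that is,
\begin{equation}
 \tr P_{A,a}X_I=\delta_{a,s(I,A)}\tr X_I. \label{safe}
\end{equation}
From now on a solution means a solution of this type.

Suppose that a complete set has a solution. Since $X_I\neq0$, Eq.~(\ref{safe}) gives $w_I\equiv|\tr X_I|^2/d>0$. Expansion in the basis $\ket I$ yields
\begin{equation}
 \tr P_{A,a}P_{A',a'}=\sum_I w_I\,\delta_{a,s(I,A)}\,\delta_{a',s(I,A')}. \label{gram}
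\end{equation}
This is the joint distribution of \cite{Reimpell07}, now confined to $d^2$ points $I$. Call $\{I:s(I,A)=a\}$ the group $(A,a)$. Every group has total weight 1. By Eq.~(\ref{safe}) and completeness, the indicator functions of the groups span $\BC^{d^2}$, so this property determines the weights uniquely. Hence, if every group has $d$ points, all $w_I$ equal $1/d$.

First assume that no two states of different bases are orthogonal. For $A\ne A'$, each of the $d^2$ intersections of a group $(A,a)$ with a group $(A',a')$ is nonempty by Eq.~(\ref{gram}). Each therefore consists of exactly one point. Thus $s(I,A)$ defines $d+1$ orthogonal Latin squares, $w_I=1/d$, and all transition probabilities are $1/d$. The converse is the theorem of \cite{Hayashi05}, and we obtain the following.

\emph{A complete set of $d+1$ bases with no orthogonal pair of states from different bases has a solution if and only if it is a set of MUB's and $d+1$ orthogonal Latin squares exist.}

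Next let $d\le3$, with no further assumption. If a group $(A,a)$ had fewer than $d$ points, each other basis would contain a state orthogonal to $P_{A,a}$. Together with the remaining states of basis $A$, these would give $2d-1$ independent operators on a space of dimension $d-1$. But $2d-1>(d-1)^2$. So all groups have $d$ points, and the transition probabilities are multiples of $1/d$. None equals 1, by independence. For $d=2$ they are then all $1/2$.

For $d=3$, suppose that $\psi_0$ and $\phi_0$, from two bases $\{\psi_a\}$ and $\{\phi_a\}$, are orthogonal. Let $e$ be a unit vector orthogonal to both. Then $\phi_1$ lies in the span of $\psi_0$ and $e$, and $\psi_1$ in the span of $\phi_0$ and $e$. It follows that
\begin{equation}
 |\braket{\psi_1}{\phi_1}|^2=(1-|\braket{\psi_0}{\phi_1}|^2)(1-|\braket{\psi_1}{\phi_0}|^2).
\end{equation}
Each factor is $1/3$ or $2/3$, so the product is not a multiple of $1/3$. Hence there is no orthogonal pair, and \emph{the conjecture holds for $d\le3$}.

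\section{Solutions in four and twelve dimensions}
Fix $d^2$ orthogonal operators $X_I$, normalized as in Eq.~(\ref{orth}), with $\tr X_I=1$. We call a pure state $P$ sharp if $\tr PX_I\in\{0,1\}$ for all $I$. Any basis of sharp states satisfies Eq.~(\ref{safe}), because its $d$ values sum to 1. Products of sharp states are sharp for the products of the $X_I$. We will use only such product measurements, whose operators are the phase-point operators of discrete Wigner functions \cite{Wootters87,Gross06}. The task is to arrange sharp states into just $d+1$ bases that are complete.

For a qubit, write $\sigma_0,\sigma_1,\sigma_2$ for $\sigma_x,\sigma_y,\sigma_z$, with indices modulo 3, and put $Q_{j,\pm}=(1\pm\sigma_j)/2$. These six states are sharp for the four operators $(1+\sum_j\epsilon_j\sigma_j)/2$ with $\epsilon_j=\pm1$ and $\epsilon_0\epsilon_1\epsilon_2=1$.

For $d=4$ consider the following five bases, where $j=1,2$ and the two signs $\pm,\pm'$ vary independently:
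\begin{align}
 &\{Q_{0,\pm}\otimes Q_{0,\pm'}\},\nonumber\\
 &\{Q_{j,+}\otimes Q_{0,\pm},\ Q_{j,-}\otimes Q_{j,\pm}\},\\
 &\{Q_{0,\pm}\otimes Q_{j,+},\ Q_{3-j,\pm}\otimes Q_{j,-}\}.\nonumber
\end{align}
Their span contains the identity and all six one-qubit Pauli operators. Modulo these, the three lines supply $\sigma_k\otimes\sigma_l$ with $(k,l)=(0,0)$, with $(j,0),(j,j)$, and with $(0,j),(3-j,j)$. These are all nine pairs, so the set is complete. All its states are sharp, and $Q_{0,+}\otimes Q_{0,-}$ is orthogonal to $Q_{1,+}\otimes Q_{0,+}$. Thus \emph{the conjecture is false for $d=4$}.

For $d=12$ we take two qubits $i=1,2$ and a qutrit. The states of the four qutrit MUB's are sharp for the solution of \cite{Hayashi05}. We label these four bases by pairs $(i,e)$ with $e=\pm1$, and their states by $m$ modulo 3. We also need the Bell states
\begin{equation}
 \frac14\Big(1+\sum_j\eta_j\,\sigma_j\otimes\sigma_{k-j}\Big),\quad \eta_j=\pm1,\ \ \eta_0\eta_1\eta_2=1, \label{bell}
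\end{equation}
which form one basis for each $k=0,1,2$. They are sharp, since the three signs $\eta_j\epsilon_j\epsilon'_{k-j}$ have product 1. Bob's thirteen bases are defined by sequential measurements:
\begin{itemize}
\item[(a)] For each $(i,e)$, measure the qutrit in basis $(i,e)$, with result $m$. Measure $\sigma_m$ on the qubit other than $i$. On qubit $i$ measure $\sigma_1$ if that result is $+$, and $\sigma_2$ otherwise.
\item[(b)] For each $i$ and $j$, measure $\sigma_j$ on qubit $i$, with result $e$. Measure the qutrit in basis $(i,e)$, with result $m$. Measure $\sigma_{m-1}$ on the other qubit.
\item[(c)] For each $k$, measure in the Bell basis (\ref{bell}), and then measure the qutrit in the basis given by Table~\ref{tab}.
\end{itemize}

\begin{table}
\caption{\label{tab}The Bell outcome $\eta_0\eta_1\eta_2$ that selects the qutrit basis $(i,e)$ in the bases (c).}
\begin{ruledtabular}
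\begin{tabular}{ccccc}
$k$ & $(1,+)$ & $(1,-)$ & $(2,+)$ & $(2,-)$\\ \hline
0 & ${+}{-}{-}$ & ${-}{+}{-}$ & ${+}{+}{+}$ & ${-}{-}{+}$\\
1 & ${+}{-}{-}$ & ${-}{+}{-}$ & ${+}{+}{+}$ & ${-}{-}{+}$\\
2 & ${+}{-}{-}$ & ${-}{+}{-}$ & ${-}{-}{+}$ & ${+}{+}{+}$
\end{tabular}
\end{ruledtabular}
\end{table}

To prove completeness, let $Y$ have zero expectation in all these states. The first steps of (b) and (c) show that $\tr Y(O\otimes1)=0$ for every two-qubit operator $O$. Fix the qutrit basis $(1,e)$, with projectors $R_m$. The vector $f(O)$ with components $\tr Y(O\otimes R_m)$ then has zero sum. Let $D_k$ be the vector with components $0,1,-1$ at $m=k,k+1,k+2$.

From (a) we have $f(1)=0$, and then $f(\sigma_j\otimes1)=0$ from (b). By (a), the $k$th components of $f(1\otimes\sigma_k)$, $f(\sigma_1\otimes\sigma_k)$, and $f(\sigma_2\otimes\sigma_k)$ vanish. By (b), component $k+1$ of $f((1+e\sigma_j)\otimes\sigma_k)$ vanishes. Hence there are numbers $t_k,r_k$ with
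\begin{align}
 f(1\otimes\sigma_k)&=t_kD_k,\nonumber\\
 f(\sigma_j\otimes\sigma_k)&=-e\,t_kD_k+\delta_{j0}\,r_kD_{k+1}.
\end{align}
For each $k$, the Bell state that selects $(1,e)$ gives
\begin{equation}
 e\sum_j\eta_jt_{k-j}D_{k-j}=\eta_0r_kD_{k+1}. \label{belleq}
\end{equation}
The only relation among the $D_k$ is $\sum_kD_k=0$, so $t_k=\eta_2t_{k-1}$. In Table~\ref{tab} the product of $\eta_2$ over the three values of $k$ is $-1$. Therefore $t_k=0$, and $r_k=0$ by Eq.~(\ref{belleq}).

For the bases $(2,e)$ we exchange the qubits. This replaces $\eta_2$ by $\eta_{k+1}$, whose product is again $-1$. So $f=0$ for all four qutrit bases, and $Y=0$. We conclude that \emph{there is a complete set of thirteen bases with a solution in $d=12$}. It is biased, since (a) and (b) contain mutually orthogonal states.

\section{Bases in dimension $2q^3$}
No affine plane of order 12 is known, but none has been excluded. To separate the king's problem from Latin squares we need other dimensions. Let $q\equiv1\pmod 6$ be a prime power with $q>2\times10^4$, and put $N=q^3$ and $d=2N$. We construct bases of $\BC^N\otimes\BC^2$ in this section and prove completeness in the next. Two known results will be used:
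\begin{itemize}
\item Weil's bound \cite{Lidl}. Let $\eta$ be a multiplicative character of $\Fq$ of order $r>1$. If a monic polynomial $p$ has $n$ distinct roots in its splitting field and is not an $r$th power, then $|\sum_{\lambda\in\Fq}\eta(p(\lambda))|\le(n-1)\sqrt q$.
\item Rado's theorem in its defect form \cite{Rado42,Perfect69}. Given finitely many nonempty finite sets $E_i$ of vectors, the largest dimension spanned by one vector from each set is the minimum, over index sets $S$, of $\dim{\rm span}\bigcup_{i\in S}E_i+\#\{i\notin S\}$.
\end{itemize}

\emph{Phase space.} Let $F$ be the field with $N$ elements, with trace $\Tr$ and norm $\Nm$ to $\Fq$. All subspaces are over $\Fq$. Choose a normal basis $\theta_i=\theta^{q^i}$, $i=0,1,2$, and set $\kappa=\theta_1-\theta_2$. Then $\Tr\kappa=\Tr\kappa\theta=0$, and $1,\theta,\theta_i$ are linearly independent for $i=1,2$.

For points $v=(x,z)$ of $F\times F$ put $[v,v']=\Tr\kappa(xz'-x'z)$. With a nontrivial additive character $\chi$ of $\Fq$, define
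\begin{equation}
 W_v\ket{y}=\chi\big(\Tr\kappa z(y+x/2)\big)\ket{y+x},\quad y\in F.
\end{equation}
These operators form an orthogonal operator basis and obey $W_vW_{v'}=\chi(-[v,v']/2)W_{v+v'}$. A Lagrangian is a three-dimensional subspace $L$ on which $[\,,\,]$ vanishes. As $a$ runs over the linear forms on $L$, the states
\begin{equation}
 P(L,a)=\frac1N\sum_{v\in L}\chi(-a(v))W_v
\end{equation}
form an orthonormal basis. Summing characters shows that they are sharp for the $N^2$ orthogonal operators $X_u=N^{-1}\sum_v\chi(-[u,v])W_v$.

We use the Lagrangians $L_t=\{(x,tx)\}$ for $t\in F$, $L_\infty=\{(0,z)\}$, and the twisted-field family \cite{Bader94}
\begin{equation}
 K_t=\{(x,z):\kappa z=tx^q+(tx)^{q^2}\},\quad t\in F^*.
\end{equation}
Call a point generic if $xz\ne0$. For $t,x\ne0$ the expression $tx^q+(tx)^{q^2}$ is nonzero, as one sees by taking norms. It is also additive in $t$. So every generic point lies in exactly one $K_t$, and the $K_t$ contain no other nonzero points. The letter $K$ always denotes one of these $N-1$ subspaces.

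Fix a cubic character $\chi_3$ of $\Fq$ and define $c(t)$ modulo 3 by $\chi_3(\Nm t)=e^{2\pi ic(t)/3}$. It vanishes on $\Fq^*$. The color of a generic point is $c(v)=c(z/x)$.

Let $G$ be the group of maps $(x,z)\mapsto(x/\mu,\nu\mu z)$ with $\mu\in F^*$ and $\nu\in\Fq^*$. Such a map preserves Lagrangians and multiplies slopes $z/x$ by $g=\nu\mu^2$. Since $F$ has odd degree, every $g\in F^*$ occurs, and $g$ determines the map up to a scalar. The image $gV$ of a subspace $V$ is therefore well defined. The map sends $K_t$ to $K_{\nu\mu^{q+1}t}$. As $\gcd(q+1,N-1)=2$, $G$ is transitive on the $K$'s.

\emph{Distribution of colors.} On a two-dimensional subspace, each of the cubic forms $\Nm x$ and $\Nm z$ is irreducible or a multiple of a cube. Call the subspace regular if both forms are nonzero, they are not proportional, and at least one is irreducible. Let $u,v$ be a basis of a regular subspace with $u$ generic, and let $\Lambda_j$ be the set of $\lambda\in\Fq$ for which $v+\lambda u$ has color $j$. We expand the indicator of $\Lambda_j$ in powers of $\chi_3(\Nm z\,(\Nm x)^2)$. The polynomial has at most six roots, and at most one $\lambda$ gives a nongeneric point. Weil's bound gives
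\begin{equation}
 \big|\,|\Lambda_j|-q/3\,\big|\le4\sqrt q. \label{weil1}
\end{equation}
If both forms are irreducible and $\eta$ is a nontrivial multiplicative character, the same argument with the extra root $\lambda=0$ gives
\begin{equation}
 \Big|\sum_{\lambda\in\Lambda_j}\eta(\lambda)\Big|\le4\sqrt q. \label{weil2}
\end{equation}

\emph{A linking subspace.} The subspace
\begin{equation}
 M=\{(\alpha\theta+\beta,\ \alpha\theta+\gamma):\alpha,\beta,\gamma\in\Fq\}
\end{equation}
is Lagrangian by the choice of $\kappa$. Let $H$ be its subspace $\alpha=0$, which contains all its nongeneric points, and let $U=M\cap L_1$ be its subspace $\beta=\gamma$. We choose $u'=(\theta+\beta_0,\theta+\gamma_0)$, with slope $\rho$, and put $U'=\Fq u'$. We require that $c(\rho)=2$, and that the $K$ containing $u'$ meet both $M$ and $L_\rho$ only in $U'$. Then $M=U\oplus U'$.

Such a choice exists. Weil's bound for $\Nm(\theta+\gamma_0)$ shows that at least $q^2/4$ pairs $(\beta_0,\gamma_0)$ have $c(\rho)=2$. At most one $K$ meets $M$ in dimension two and none equals $M$, which excludes at most $q+1$ pairs. On $K_1$ we have $\kappa z=\Tr x-x$, so the only intersection $K_1\cap L_t$ of dimension above one is $\{(x,-x/\kappa):\Tr x=0\}$. The group $G$ preserves $xz$ up to factors in $\Fq^*$. The condition on $L_\rho$ thus excludes at most $q+1$ classes of $(\theta+\beta_0)(\theta+\gamma_0)$ modulo $\Fq^*$, that is, at most $2(q+1)$ pairs.

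We record three properties of this configuration.

(i) \emph{Every two-dimensional subspace of $M$ containing $u'$ is regular.} It is spanned by $u'$ and some $(e_1,e_2)\in H$. If $e_1e_2=0$, one form is irreducible and the other is a nonzero multiple of a cube. Otherwise both are irreducible, and they are proportional only if $(\theta+\beta_0)/e_1$ and $(\theta+\gamma_0)/e_2$ are conjugate. The independence of $1,\theta,\theta_i$ would then force $\beta_0=\gamma_0$, contrary to $c(\rho)=2$.

(ii) \emph{No $K$ contains $U$.} If $(1,1)\in K_t$, then $t+t^{q^2}=\kappa$, whence $\Tr t=0$ and $t=\theta_1-\theta_0$. The condition $(\theta,\theta)\in K_t$ then reads $\theta_1+\theta_2=2\theta_0$, which is false.

(iii) \emph{If a point of $M\setminus H$ with slope $t$ lies in $gM$, then $g=1$ or $g=t^2$.} Indeed, let it be the image of $(x',z')\in M$. Then $xz=\nu x'z'$. Both sides are polynomials in $\theta$ of degree at most two, so they agree as polynomials. Unique factorization gives $z'/x'=t^{\pm1}$, and $g=t\,x'/z'$.

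\emph{The bases.} For $g\in F^*$, the spaces $gM\cap L_0$ and $gM\cap L_\infty$ are one-dimensional and depend only on the coset $g\Fq^*$. Each one-dimensional subspace of $L_0$ or $L_\infty$ arises from exactly one coset. Choose linear forms $b_g$ on $gM$ such that the $q-1$ members of each coset have distinct restrictions to $gM\cap L_0$.

Let $T_g$ consist of the states $P(L_g,a)$ with $a\ne b_g$ on $gU$, and the states $P(gM,a)$ with $a=b_g$ on $gU$. This is an orthonormal basis of $\BC^N$, since we have only changed the basis inside one joint eigenspace of the $W_v$, $v\in gU$. Define $T'_g$ in the same way from $L_{g\rho}$ and $gU'$. Both bases contain $\Psi_g=P(gM,b_g)$. Bob's bases are as follows.
\begin{itemize}
\item[(A)] For $j=0,1,2$: the states $P(L_\infty,a)\otimes Q_{j,+}$ and $P(L_0,a)\otimes Q_{j,-}$.
\item[(B)] For each $g\in F^*$, with $j=c(g)+1$: the states $P\otimes Q_{j,+}$ for $P\in T_g\setminus\{\Psi_g\}$, the states $P\otimes Q_{j,-}$ for $P\in T'_g\setminus\{\Psi_g\}$, and the two states $\Psi_g\otimes Q_{c(g),\pm}$.
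\item[(C)] For each $K$: the states $P(K,a)\otimes Q_{j(K,a),\pm}$, where the axes $j(K,a)$ remain to be chosen.
\end{itemize}
The rotation of one pair of states in (B) is the device familiar from the product bases of \cite{Bennett99}. Altogether we have $3+2(N-1)=d+1$ orthonormal bases of sharp states. Alice thus has a solution for every choice of the axes.

\section{Completeness of the bases}
We now show that some choice of the axes $j(K,a)$ makes the set complete. Write an operator as $Y=Y_*\otimes1+\sum_jY_j\otimes\sigma_j$, and put $f_*(v)=\tr Y_*W_v$ and $f_j(v)=\tr Y_jW_v$. Its expectation in $P(L,a)\otimes Q_{j,\pm}$ is $\hat f_*(L,a)\pm\hat f_j(L,a)$, where
\begin{equation}
 \hat f(L,a)=\frac1N\sum_{v\in L}\chi(-a(v))f(v).
\end{equation}
Let $\cD$ be the space of $Y$ that have zero expectation in all states of (A) and (B) and satisfy $\hat f_*(K,a)=0$ for all $(K,a)$. We must choose the axes so that the equations $\hat f_{j(K,a)}(K,a)=0$ have only the zero solution in $\cD$.

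For a set $S$ of pairs $(K,a)$, let $\cN_S$ be the subspace of $\cD$ where $\hat f_j(K,a)=0$ for all $(K,a)\in S$ and all three $j$. Let $\varphi_K$ be the number of $a$ with $(K,a)\in S$, and put $\varphi'_K=N-\varphi_K$. By Rado's theorem, applied to linear forms on $\cD$, it suffices to prove that for every $S$
\begin{equation}
 \dim\cN_S\le\sum_K\varphi'_K. \label{goal}
\end{equation}

\emph{Equations satisfied on $\cD$.} The function $f_*$ vanishes at the origin and at all generic points. The bases (A) give
\begin{equation}
 f_j=-f_*\ \text{on }L_\infty,\qquad f_j=f_*\ \text{on }L_0, \label{ends}
\end{equation}
so every $f_j$ vanishes at the origin. Now fix $g$ and let $j=c(g)+1$. The operator $Y_*+Y_j$ is traceless, so its expectation vanishes on all of $T_g$, including $\Psi_g$. The same holds for $Y_*-Y_j$ on $T'_g$. Fourier inversion on $L_g$ and $L_{g\rho}$, where $f_*=0$, gives
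\begin{equation}
 f_j(v+u)=\chi(b_g(u))f_j(v) \label{shift}
\end{equation}
for $v\in L_g$, $u\in gU$, and also for $v\in L_{g\rho}$, $u\in gU'$. Fourier inversion on $gM$ gives
\begin{equation}
 \sum_{v\in C}\chi(-b_g(v))\,(f_*\pm f_j)(v)=0, \label{coset}
\end{equation}
with the upper sign for each coset $C$ of $gU$ in $gM$, and the lower sign for each coset of $gU'$. The last two states of (B) give
\begin{equation}
 \hat f_*(gM,b_g)=\hat f_{c(g)}(gM,b_g)=0. \label{flip}
\end{equation}

\emph{Two sets of test points.} For each $g$, pick one point in every nonzero coset of $gU$ in $L_g$, and one in every nonzero coset of $gU'$ in $L_{g\rho}$. Give these points the label $j=c(g)+1$, and let $\cI$ be the set of all resulting pairs $(j,v)$. Each $L_t$ with $t\in F^*$ is used twice, with labels $c(t)+1$ and $c(t)+2$. Hence
\begin{equation}
 |\cI|=(N-1)(q^2+q-2).
\end{equation}
By Eq.~(\ref{shift}), if $f_j(v)=0$ for all $(j,v)\in\cI$, then $f_j$ vanishes at every generic point whose color is not $j$.

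Next we attach a bipartite graph to each $g$. Its vertices are the $q^2-1$ nonzero cosets of $gU'$ in $gM$, called rows, and the $q-1$ nonzero cosets of $gU$, called columns. Each point of $gM\setminus gH$ of color $c(g)+1$ is an edge, joining the row and the column that contain it. In each coset of $\Fq^*$ we declare one $g$ special, and delete from its graph the $q-1$ rows that meet $L_\infty$. Let $\cJ$ contain, for each $g$, the edges of a spanning tree of its graph and one point of $gU\setminus gH$. The existence of the trees is proved below. These points have colors $c(g)+1$ and $c(g)$, respectively.

By (iii), a point of $\cJ$ chosen for $h$ can lie in $gM$ with $g\ne h$ only if it is a tree edge and $c(g)=c(h)+2$. Its color is then $c(g)+2$. Consequently, the points of $\cJ\cap gM$ of colors $c(g)$ and $c(g)+1$ are exactly those chosen for $g$. In particular no point is chosen twice, and
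\begin{equation}
 |\cJ|=(N-1)(q^2+q-3).
\end{equation}

The set $\cJ$ has the following uniqueness property. \emph{If $Y\in\cD$, and $f_j(v)=0$ at generic $v$ unless $v\in\cJ$ and $j=c(v)$, then $Y=0$.}

To see this, take a nonzero $w\in L_\infty$ and the special $g$ with $w\in gM$. The other points of the deleted row $w+gU'$ are generic, and $f_{c(g)+1}$ vanishes there. Equations~(\ref{ends}) and (\ref{coset}) give $2f_*(w)=0$, so $f_*=0$ on $L_\infty$. On each one-dimensional subspace of $L_0$, Eq.~(\ref{flip}) now makes $q-1$ of the $q$ Fourier coefficients of $f_*$ vanish, by the choice of the $b_g$. The last one vanishes because $f_*(0)=0$. Thus $f_*=0$ everywhere, and $f_j=0$ on $L_0$ and $L_\infty$.

On $gM$, the function $f_{c(g)+1}$ is then supported on a tree, and Eq.~(\ref{coset}) holds at each vertex. Removing leaves one at a time shows that it is zero. Finally, $f_{c(g)}$ is supported on a single point of $gM$, and vanishes by Eq.~(\ref{flip}). This proves the property.

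\emph{A sparse choice.} We claim that $\cI$ and $\cJ$ can be chosen with all their points in at most $(N-1)/20$ of the $K$'s. Consider the following sets for $g=1$. Their images under $G$ serve for the other $g$.
\begin{enumerate}
\item The nonzero cosets of $U'$ in $L_\rho$. Each meets $q$ different $K$'s, by the choice of $u'$.
\item The nonzero cosets of $U$ in $L_1$, and the set $U\setminus H$. Each meets at least $q$ different $K$'s, by (ii).
\item The edges in each row. They lie in different $K$'s, by the choice of $u'$. A row has one point in $H$, so by (i) and Eq.~(\ref{weil1}) it has at least $q/3-4\sqrt q-1$ edges.
\item For one fixed row $u+U'$, with $u\in U$, whose span contains a point $(e_1,e_2)\in H$ with $e_1e_2\ne0$: the edges $u+\lambda u'$ with $\lambda$ outside a given coset of a subgroup of prime index in $\Fq^*$. By Eq.~(\ref{weil2}), such a coset contains at most $|\Lambda_1|/2+4\sqrt q$ elements of $\Lambda_1$. So at least $q/6-6\sqrt q-1$ edges remain.
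\end{enumerate}
Every listed set meets at least $q/10$ of the $K$'s. Scalar multiples of a set meet the same $K$'s, and up to such multiples there are at most $3q+3$ sets for each $g$.

Select each $K$ independently with probability $1/40$. The probability that some set misses all selected $K$'s is at most $4q^4e^{-q/400}<1/2$. By Markov's inequality, the probability of selecting more than $(N-1)/20$ is at most $1/2$. Hence there is a selection for which neither event occurs.

Items 1 and 2 then supply $\cI$ and the points in $gU\setminus gH$. For the trees, keep only the edges in selected $K$'s, and let $\Lambda$ be the set of surviving $\lambda$ in the row of item 4. Its multiples $\xi u+U'$, $\xi\in\Fq^*$, are never deleted, and are joined to the columns $\xi\lambda u'+U$ with $\lambda\in\Lambda$. The ratios of elements of $\Lambda$ lie in no maximal subgroup, so they generate $\Fq^*$. All columns are therefore connected. By item 3 every row is joined to a column, so the required trees exist. This proves the claim.

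The rules for choosing $\cI$ and $\cJ$ do not involve the $b_g$ and are invariant under $G$, with labels shifted along with colors. Apply a uniformly random element of $G$ to our sparse choice. Let $m_K$ and $n_K$ count the elements of $\cI$ and $\cJ$ that then lie in $K$. Since $G$ is transitive, every $K$ satisfies
\begin{equation}
 \langle m_K-n_K\rangle=1,\qquad {\rm Prob}(m_K+n_K>0)\le\frac1{20}. \label{avg}
\end{equation}

\emph{An estimate inside one $K$.} Let $Z_K$ be the space of triples $(f_0,f_1,f_2)$ of functions on $K$ such that $f_j$ is supported on the points of color $j$, and $\hat f_j(K,a)=0$ for $(K,a)\in S$. Dropping the index of $\varphi_K$ and $\varphi'_K$, we show that
\begin{equation}
 \dim Z_K\le\Big(1-\frac1N\Big)\varphi'-\frac{\varphi\varphi'}{3N}. \label{local}
\end{equation}

For $u\in K$, let $h(u)$ be the number of $v\in K$ such that $v$ and $v+u$ are nonzero and have the same color. Then $h(0)=N-1$. We first bound $h(u)$ for $u\ne0$. The ratio $\Nm z/\Nm x$ is not constant on $K_1$: it equals $8/\Nm\kappa$ at $x=1$, and $-1/\Nm\kappa$ where $\Tr x=0$. By transitivity it is constant on no $K$. Both coordinates are injective on $K$, so an irregular subspace through $u$ gives a linear factor of the nonzero cubic form $\Nm z-r\Nm x$, where $r$ is the ratio at $u$. There are at most three such factors.

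Thus all but at most $3q$ of the $q^2$ affine lines in direction $u$ span regular subspaces. On each of these lines, a color occurs at most $\frac25(q-1)$ times by Eq.~(\ref{weil1}). We have $h(\lambda u)=h(u)$ for $\lambda\in\Fq^*$, so counting ordered pairs on the lines gives
\begin{equation}
 h(u)\le3q^2+\tfrac25N\le N/2\qquad(u\ne0).
\end{equation}

Now define $\varphi\times\varphi$ matrices, indexed by the $a$ with $(K,a)\in S$, by
\begin{equation}
 B_j(a,a')=\frac1N\sum_{v\in K,\ c(v)=j}\chi\big(a(v)-a'(v)\big).
\end{equation}
Then $\dim Z_K=N-1-\sum_j{\rm rank}\,B_j$. Each $B_j$ is a principal submatrix of a projector, so ${\rm rank}\,B_j\ge2\tr B_j-\tr B_j^2$. We have $\sum_j\tr B_j=(N-1)\varphi/N$. Parseval's identity gives
\begin{align}
 \sum_j\tr B_j^2&=\frac1{N^2}\sum_{u\in K}h(u)\Big|\sum_{a:(K,a)\in S}\chi(a(u))\Big|^2\nonumber\\
 &\le\frac{(N-1)\varphi^2}{N^2}+\frac{\varphi\varphi'}{2N}.
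\end{align}
Hence $\dim Z_K\le(N-1)(\varphi'/N)^2+\varphi\varphi'/(2N)$, which implies Eq.~(\ref{local}).

\emph{Counting dimensions.} For $Y\in\cN_S$, the restrictions of $f_0,f_1,f_2$ to $K$ are determined by $3\varphi'_K$ Fourier coefficients. Requiring $f_j(v)=0$ on $\cI$ therefore lowers the dimension of $\cN_S$ by at most $\sum_K\min(m_K,3\varphi'_K)$.

The remaining subspace maps into $\bigoplus_KZ_K$ by restriction. By the uniqueness property this map is injective, and its image contains no nonzero element supported on $\cJ$. The elements of $Z_K$ supported on $\cJ$ have $n_K$ coordinates subject to at most $3\varphi_K$ equations. We obtain
\begin{align}
 \dim\cN_S&\le\sum_K(\dim Z_K+\Delta_K),\label{count}\\
 \Delta_K&=\min(m_K,3\varphi'_K)-\max(0,n_K-3\varphi_K).\nonumber
\end{align}

This holds for every image of $(\cI,\cJ)$ under $G$, so we may average and use Eq.~(\ref{avg}). If $\varphi'\le N/2$, then
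\begin{equation}
 \langle\Delta_K\rangle\le\frac{3\varphi'}{20}\le\frac{\varphi\varphi'}{3N},
\end{equation}
and Eq.~(\ref{local}) gives $\dim Z_K+\langle\Delta_K\rangle\le\varphi'$. If $\varphi'>N/2$, we use $\Delta_K\le m_K-n_K+\min(n_K,3\varphi)$ and find
\begin{equation}
 \dim Z_K+\langle\Delta_K\rangle\le\varphi'-1+\frac{\varphi}{N}-\frac{\varphi}{6}+1+\frac{3\varphi}{20}\le\varphi'.
\end{equation}
Summing over $K$ proves Eq.~(\ref{goal}). We have established the main result.

\emph{For every prime power $q\equiv1\pmod6$ with $q>2\times10^4$, there is a complete set of $d+1$ orthonormal bases in dimension $d=2q^3$ for which the king's problem is solved by a maximally entangled state and a projective measurement on $\BC^d\otimes\BC^d$.}

The Bruck--Ryser theorem \cite{Bruck49} excludes $d+1$ orthogonal Latin squares when $d\equiv1,2\pmod4$ and $d$ is not a sum of two squares. This applies to $d=2q^3$ for each of the infinitely many primes $q\equiv7\pmod{12}$. Therefore \emph{the king's problem with $d+1$ complete bases has a projective solution in infinitely many dimensions in which $d+1$ orthogonal Latin squares do not exist}.

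\section{Concluding remarks}
For a complete set of $d+1$ bases, both unbiasedness and Latin squares are forced by a projective solution as long as no two states of different bases are orthogonal. Without that condition neither is necessary. The smallest dimension in which the conjecture of \cite{Hayashi05} fails is $d=4$.

In our examples Alice's measurement is a tensor product of the known measurements for prime power dimensions. Only Bob's bases are new. They are explicit for $d=4$ and $d=12$. For $d=2q^3$, the axes $j(K,a)$ are obtained from an existence argument, and we have not tried to optimize the bound on $q$.

We do not know whether a complete set of $d+1$ bases with a solution exists in every dimension. The cases $d=6$ and $d=10$ remain open. Computer-assisted proofs that there are at most three MUB's in $d=6$ have recently been reported \cite{OpenAI26,Wuttig26}, but they do not decide this question. Our first result shows that a solution in either dimension would have to contain orthogonal states in different bases.

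\end{document}
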